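\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\depth}{\mathit{depth}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\ins}[2]{[#1\to #2]}

\title{Detecting Races and Deadlocks in All Executions\\ of Parallel Programs that Use One Semaphore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klein, Lu, and Netzer showed that race detection in a single execution
trace takes linear time with one semaphore and is NP-complete with two.
We study the problem for the program itself, whose finite-state threads
may branch, loop, and create any number of new threads. With two
semaphores such programs simulate all Petri nets, so their reachability
problem is not primitive recursive.

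We prove that with one semaphore the reachability relation is
effectively semilinear, with singly exponential constants, and that race
detection, deadlock detection, and reachability are PSPACE-complete.
Without thread creation they are NP-complete. Semilinearity and the
PSPACE bound hold for any number of semaphores, provided that no two of
them lie on a common cycle of the program's flow graph. In the language
of Petri nets, communication-free nets remain semilinear when one
unrestricted place is added.
\end{abstract}

\section{Introduction}
A race or a deadlock in a parallel program may appear in only a few of
its executions. To find such errors exactly, one must know which orders
of events the program's synchronization permits. A classical means of
synchronization is the semaphore, a counter that is raised by
$V$-operations and lowered by $P$-operations, which block while it is
zero. Netzer and Miller~\cite{NM} proved that the ordering question is
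intractable even if the operations of each thread are listed in a trace.
Klein, Lu, and Netzer~\cite{KLN} located the boundary. For traces, a race
between two given operations can be detected in linear time if there is
one semaphore, and the problem is NP-complete if there are two. A trace,
however, fixes every branch taken, every loop count, and every thread
created. Its analysis says nothing about executions that make other
choices.

In this paper we ask whether one semaphore is still easier than two when
the input is the program. Threads have finite control, may choose
nondeterministically, and may fork without bound. They interact only
through semaphores, and they have no call stacks and no join operation.
Such a program is a Petri net. For Petri nets, race detection is a
coverability question, which is EXPSPACE-complete~\cite{Lip,Rac}.
Reachability is Ackermann-complete~\cite{CO,Ler,LS}, and the reachable
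configurations need not form a semilinear set~\cite{HP}. Much more is
known when either the semaphore or the concurrency is removed. Programs
without semaphores are the communication-free nets, which have semilinear
reachability sets and an NP-complete reachability problem~\cite{Esp}. The
NP bound survives the addition of counters that may go negative, and so
never block a thread~\cite{CHH}. For a single thread with one nonnegative
counter, reachability is also in NP~\cite{HKOW}, even with further integer
counters~\cite{BCG}. Hujsa et al.~\cite{HBDL} study nets with one shared
place in which no other place offers a choice. Roupin and
Sangnier~\cite{RS} study shared counters when the number of identical
processes can be chosen freely. For the combination of branching, forks,
and one blocking counter, we know of no earlier upper bound better than
those for general Petri nets.

We determine the complexity of this case. Our main result is that, with
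one semaphore, the reachability relation is an effectively semilinear set
with singly exponential constants. Thus the executions of the program can
be summarized exactly in Presburger arithmetic, and race detection,
deadlock detection, and reachability are in PSPACE. The same holds for
any number of semaphores if no two lie on a common cycle of the program's
flow graph. We also prove a matching lower bound, which for races holds
even without loops. The table shows the resulting picture. Its first row
is from~\cite{KLN}. The other entries of the last column follow from known
results by a simple simulation.
\begin{center}
\begin{tabular}{l|l|l}
 & one semaphore & two semaphores\\ \hline
races in a trace & linear time & NP-complete\\
races in a program without forks & NP-complete & PSPACE-hard\\
races in a program with forks & PSPACE-complete & EXPSPACE-complete\\
reachability with forks & PSPACE-complete & Ackermann-complete
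\end{tabular}
\end{center}

The upper bounds rest on a normal form. Every execution of a program with
$n$ states can be rearranged into $O(n^4)$ phases, in each of which the
semaphore is monotone apart from nested dips of depth $O(n^2)$. Three
ingredients of the proof are borrowed. Making dips contiguous adapts the
hump clustering of Abdel-Wahab and Kameda~\cite{AK}, on which~\cite{KLN} is
built. Moving positive cycles earlier and negative cycles later is
standard for one-counter automata~\cite{HKOW}. Cutting and regrafting parts
of a tree comes from proofs of Parikh's theorem~\cite{Par,EGKL}. The new
part is to carry out such moves when a cycle forks threads on which other
threads depend, and when the semaphore has no slack to absorb an error.

Section~\ref{sec:prelim} fixes the model and proves two reordering
lemmas. Section~\ref{sec:normal} proves the normal form.
Sections~\ref{sec:one} and~\ref{sec:many} derive the algorithms for one
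semaphore and for many. Section~\ref{sec:hard} states the lower bounds,
whose proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}
A \emph{program} $\Pi$ has a set $Q$ of $n\ge1$ states, a finite set of
semaphores, and a finite set $T$ of transitions. Its size is denoted
$|\Pi|$. A transition has a source state, at most two target states, and
an operation, which is \emph{skip}, $P(s)$, or $V(s)$ for a semaphore
$s$. A transition with two targets is a \emph{fork}, and one with no
target ends a thread. We represent threads by \emph{tokens}. A
\emph{configuration} gives the number of tokens in each state and the
value of each semaphore, all nonnegative and written in binary.

A \emph{step} executes a transition. It consumes a token in the source
state, creates a token in each target state, and performs the operation.
Here $V(s)$ adds one to $s$, while $P(s)$ subtracts one and is enabled
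only if $s>0$. A \emph{run} is a finite sequence of enabled steps. Two
runs from the same configuration are \emph{equivalent} if they use each
transition equally often. Equivalent runs end in the same configuration.

Given $\Pi$ and an initial configuration, \emph{reachability} asks
whether some run ends in a given configuration. \emph{Race detection}
asks whether two distinct tokens can simultaneously occupy two given
states. \emph{Deadlock detection} asks whether some run ends with at
least one token and no enabled transition. Let $\Run(\Pi)$ be the set of
pairs $(\gamma,x)$ such that some run from configuration $\gamma$ uses
each transition $t$ exactly $x(t)$ times. The final configuration is a
linear function of $(\gamma,x)$.

A set in $\N^D$ is \emph{semilinear of norm $a$} if it is a finite union
of sets $b+\N p_1+\cdots+\N p_m$ whose \emph{bases} $b$ and \emph{periods}
$p_i$ are in $\{0,\ldots,a\}^D$. Pottier~\cite{Pot} proved that if an
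integer matrix $A$ has $r$ rows, each of $1$-norm at most $\mu$, then
every minimal nonzero solution of $Ay=0$ over $\N$ has $1$-norm at most
$(1+\mu)^r$. Applying this to the multiplicities of the at most $(a+1)^D$
periods, with extra columns for slack variables and constants, gives the
following.

\begin{lemma}[See~\cite{Pot}]\label{lem:ilp}
Let $X\subseteq\N^D$ be semilinear of norm $a\ge2$. The points of $X$ that
satisfy $r$ given linear equations or inequalities, with integer
coefficients and constants of absolute value at most $a$, form an
effectively semilinear set of norm $2^{\mathrm{poly}(D,r,\log a)}$.
\end{lemma}

Until Section~\ref{sec:many} there is one semaphore, whose value we call
the \emph{level}. The \emph{effect} of a set of steps is its number of
$V$-steps minus its number of $P$-steps. In a run we fix which token each
step consumes. The \emph{state} of a step is the state of that token, and
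its \emph{parent} is the step that created the token, if any. The steps
thus form a forest, in which \emph{below} means ``a proper descendant
of.'' Any reordering that keeps parents before children and keeps the
level nonnegative is an equivalent run. We use the constants
\[
 w=2n,\qquad d_k=2w(k+1)\ \ (0\le k\le n),\qquad
 h_k=d_k+w=d_{k+1}-w\ \ (0\le k<n),\qquad B=d_n .
\]

\subsection{Blocks and Phases}
A skip step is a \emph{block} of \emph{depth} $0$. Let $u$ be a $P$-step,
$v$ a $V$-step, and $\beta_1,\ldots,\beta_r$ blocks, where $r\ge0$. The
sequence $u\beta_1\cdots\beta_rv$ is a block if each of
$\beta_1,\ldots,\beta_r,v$ begins with a step whose parent lies in the
preceding member of the sequence. Its depth is one more than the largest
depth of a $\beta_i$, or $1$ if $r=0$. We say that $u$ \emph{opens} the
block and $v$ \emph{closes} it. The blocks used in its recursive
definition are its \emph{sub-blocks}.

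A block is a connected part of the forest, and $v$ is below $u$. The
block needs only the token of its first step, though it may leave many
tokens behind. Its effect is $0$. If a block of depth $h$ starts at level
$\ell$, then it never rises above $\ell$, and its lowest level is
$\ell-h$.

An \emph{$h$-ascent} is a concatenation of $V$-steps and blocks of depth
at most $h$. An \emph{$h$-descent} is a concatenation of $P$-steps and
blocks of depth at most $h$. A \emph{phase of height $h$}, where
$0\le h\le B$, is an $h$-ascent that starts at level at least $h$, or an
$h$-descent that ends at level at least $h$. The level cannot become
negative during a phase. Tokens in the same state are interchangeable, so
when an ascent or descent is placed in another run we may keep the choice
of tokens inside its blocks.

\subsection{Block Clustering}
A \emph{guard of height $h$} is an artificial step that consumes a token,
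creates one token in the same state, and has some integer effect. It
requires level at least $h$ both before and after it. A \emph{guarded
run} is a run that may contain guards.

A \emph{partition} cuts a guarded run into consecutive \emph{items}. Each
item is a block of depth at most $B$, a guard, or a single $P$-step or
$V$-step, which is then called \emph{loose}. In the trivial partition
every step is an item. The items again form a forest. A block of depth
exactly $B$ is \emph{deep}. Deep blocks and guards are \emph{special}. A
partitioned run is \emph{clustered} if, whenever a loose $V$-step $v$ is
below a loose $P$-step $u$, some special item below $u$ is executed
between $u$ and $v$.

\begin{lemma}\label{lem:cluster}
Every partitioned guarded run can be made clustered, without changing its
forest, by reordering and merging items. Each merge combines one loose
$P$-step, some blocks, and one loose $V$-step into a block.
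\end{lemma}
\begin{proof}
Choose a violating pair $u,v$ with the fewest items between them. Then no
loose $V$-step below $u$ precedes $v$, and no other loose $P$-step lies
on the path from $u$ to $v$. So this path is $u,\beta_1,\ldots,\beta_r,v$,
where the $\beta_i$ are blocks of depth less than $B$. Divide the other
items executed between $u$ and $v$ into the set $D$ of those below $u$ and
the set $O$ of the rest. Every item of $D$ is a block or a loose $P$-step.

For a moment $\tau$ between two items, after $u$ and before $v$, let
$b(\tau)$ be the level just before $u$ plus the effect of the items of
$O$ executed before $\tau$. Choose $\tau$ to maximize $b$. Execute the
items of $O$ that precede $\tau$, then $u\beta_1\cdots\beta_rv$, then the
items of $D$ that precede $\tau$, and then the remaining items, keeping
the order within each group. Parents still precede children.

The items of $O$ see levels at least as high as before, since only blocks
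and $P$-steps were postponed past them and only blocks and $v$ were
advanced. The step $u$ starts at $b(\tau)$, and the $\beta_i$ start at
$b(\tau)-1$. These are at least their old levels. An item of $D$ that
preceded $\tau$ starts at $b(\tau)$ minus the number of earlier loose
$P$-steps in $D$, which exceeds its old level. Later items of $D$ gain
one. Hence the result is a guarded run. Merge $u\beta_1\cdots\beta_rv$
into a block, of depth at most $B$, and repeat. The number of loose steps
drops each time.
\end{proof}

\subsection{Sorting into Phases}
\begin{lemma}\label{lem:sort}
In a clustered run, a sequence of consecutive items, none of them
special, can be reordered into at most $2(B+1)$ phases.
\end{lemma}
\begin{proof}
No loose $V$-step of the sequence is below a loose $P$-step of the
sequence. Move its loose $P$-steps, and its items below them, to its end,
keeping their order. No item sees a lower level, and we obtain a
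$B$-ascent followed by a $B$-descent.

Cut the ascent after each $V$-step that ends at level at most $B$. Each
piece either starts at level at least $B$, or starts at some level
$\ell<B$ and executes all its blocks at level $\ell$. In the latter case
these blocks have depth at most $\ell$. So each piece is a phase.
Symmetrically, cut the descent before each $P$-step that starts at level
at most $B$.
\end{proof}

\section{Normal Form for Runs}\label{sec:normal}
\subsection{Basic Idea}
By Lemmas~\ref{lem:cluster} and~\ref{lem:sort}, a run with few deep
blocks can be arranged into few phases. To get rid of deep blocks we
change the forest. States repeat on the way down into a deep block, so we
can cut out a cycle and attach it to another token in the same state. A
cycle that raises the level should go to an earlier token, and one that
lowers it to a later token.

Two obstacles remain. The cycle may fork threads that are needed later,
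and it has dips of its own, for which the new position must have room. We
avoid the first by working in a deep block that has almost no special
items below it. We avoid the second by finding a cycle that is much
shallower than another occurrence of its state. The relocated cycles are
collected at $O(n^2)$ guards.

\subsection{Layouts}
Let $q\in Q$ and $0\le k<n$. A \emph{loop of kind $(+,q,k)$} is an
$h_k$-ascent that, at a sufficiently high level, can be executed from a
single token in state $q$ and leaves at least one token in state $q$. A
\emph{loop of kind $(-,q,k)$} is an $h_k$-descent with the same property.
The concatenation of two loops of one kind is a loop of that kind. A
guard \emph{carries} such a loop if it has state $q$, height $h_k$, and
the same effect as the loop. Replacing the guard by its loop keeps a
guarded run valid, because the loop is then a phase and its extra tokens
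do no harm.

Let $\rho$ be a run that ends at level at least $B$. A \emph{layout} of
$\rho$ consists of a guarded run, the \emph{core}, and a $B$-descent, the
\emph{tail}, with two properties.
\begin{enumerate}
\item Every guard carries a loop, and there is at most one guard of each
kind.
\item Replacing the guards by their loops and appending the tail gives a
run equivalent to $\rho$.
\end{enumerate}
The run $\rho$ is itself a layout, with an empty tail. In the forest of
the core, a guard creates just one token. If we change the core to
another guarded run whose expansion uses the same transitions equally
often, then the expansion ends in the same configuration, and the tail
can still be appended.

Fix a layout whose core has the fewest ordinary (non-guard) steps. By
Lemma~\ref{lem:cluster} we may assume that the core is clustered.

\begin{lemma}\label{lem:tail}
Every loose $P$-step of the core has a special item below it.
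\end{lemma}
\begin{proof}
Otherwise its subtree has no loose $V$-step either, as the core is
clustered. So the subtree is a $B$-descent. Delete it from the core,
which lowers no level, and prepend it to the tail. The token it needs is
now left over by the core, and the new tail is a $B$-descent ending at
level at least $B$. This contradicts minimality.
\end{proof}

\subsection{Extracting a Loop}
The special items form a forest under the ancestor relation. Call a deep
block $\beta$ \emph{thin} if it has at most one child in this forest. Its
\emph{region} $K$ consists of $\beta$ and all items reached from $\beta$
by going down through non-special blocks and loose $V$-steps only. We
also regard $K$ as a set of steps.

If a token created in $K$ is consumed outside $K$, then its consumer is a
special item or a loose $P$-step. By Lemma~\ref{lem:tail}, the consumer's
subtree contains a special item. Distinct consumers have disjoint
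subtrees. Since $\beta$ is thin, there is at most one such token, which we
call the \emph{exit token}.

\begin{lemma}\label{lem:extract}
For a thin deep block with region $K$, there are an index $k<n$, a state
$q$, a nonempty set $C\subseteq K$ of some effect $\delta$, and a step
$z\in K$ with the following properties.
\begin{enumerate}
\item $C$ is connected, with top step $u$. Exactly one step outside $C$
has its parent in $C$, and that step has the same state as $u$.
\item At every moment, the steps of $C$ executed so far have effect at
most $\max\{0,\delta\}$. This holds in every valid order of the items.
\item The transitions of $C$ can be arranged into a loop, of kind
$(+,q,k)$ if $\delta\ge0$ and of kind $(-,q,k)$ if $\delta<0$.
\item The step $z$, called the \emph{host}, is a proper ancestor of $u$,
has state $q$, and opens a block or sub-block of depth at least $h_k$.
\end{enumerate}
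\end{lemma}
\begin{proof}
Every $P$-step $u$ of $K$ opens a block or sub-block contained in $K$.
Let $\depth(u)$ be its depth. If $\depth(u)\ge2$, let $\nxt(u)$ be the
step that opens its first sub-block of depth $\depth(u)-1$.

\paragraph{Choosing $k$.}
For $k=n,n-1,\ldots,0$ we define a \emph{chain}
$u_{k,0},\ldots,u_{k,w}$ with $u_{k,i+1}=\nxt(u_{k,i})$ and
$\depth(u_{k,i})=d_k-i$. The step $u_{n,0}$ opens the deep block. For
$k<n$, the step $u_{k+1,w}$ has depth $h_k>d_k$. Let $u_{k,0}$ be a lowest
$P$-step of $K$ below it that has depth at least $d_k$. Then $u_{k,0}$ has
depth exactly $d_k$, and all $P$-steps of $K$ below $u_{k,0}$ have smaller
depth.

There are $n+1$ chains and $n$ states. So for some $k<n$, every state of
chain $k$ also occurs in a chain $k'>k$. The steps of those chains are
proper ancestors of $u_{k,0}$ and have depth at least $h_k$. Thus
Property~4 will hold whenever $q$ is a state of chain $k$. Fix this $k$
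and write $u_i$ for $u_{k,i}$.

\paragraph{Choosing $C$.}
For $0\le i<w$, the \emph{link} $L_i$ is the set of steps of $K$ that are
in the subtree of $u_i$ but not in that of $u_{i+1}$. The steps executed
strictly between $u_i$ and $u_{i+1}$ form whole sub-blocks. Hence no
$P$-step of $L_i$ other than $u_i$ opens a block containing $u_{i+1}$.
Since blocks are connected, these $P$-steps open blocks that lie inside
$L_i$. So $L_i$ consists of $u_i$, blocks of depth less than $d_k$, and
$V$-steps.

A state repeats among $u_0,\ldots,u_n$, and a state repeats among
$u_n,\ldots,u_{2n}$. The exit token is created in at most one link. We can
therefore choose $i<j\le i+n$ such that $u_i$ and $u_j$ have the same
state and $C=L_i\cup\cdots\cup L_{j-1}$ does not create the exit token.
This gives Property~1 with $u=u_i$.

Before $u_i$, the executed part of $C$ is empty. From $u_i$ until $u_j$
starts, its effect is negative. Afterwards the unexecuted part of $C$
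consists of $V$-steps, whole blocks, and at most one suffix of a block,
so it has nonnegative effect. This gives Property~2.

\paragraph{Forming the loop.}
A link can be executed from a single token, and it leaves a token in the
state of the next link. So any cyclic rotation of the links of $C$ can be
executed from one token, in a state $q$ of chain $k$, and returns a token
in state $q$. Number the links $1,\ldots,r$. Let $S_m$ be the effect of
the first $m$ links, and choose $l\in\{0,\ldots,r\}$ to maximize $S_l$.
Use the order $l+1,\ldots,r,1,\ldots,l$. If $\delta\ge0$, then every
suffix of this sequence of links has nonnegative effect. If $\delta<0$,
then every prefix has nonpositive effect.

Start this sequence at a very high level and apply
Lemma~\ref{lem:cluster}, keeping the blocks inside the links as items.
There are only $r\le n$ loose $P$-steps, one per link. So all resulting
blocks have depth at most $d_k-1+n<h_k<B$. No item is special, and hence
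no loose $V$-step ends up below a loose $P$-step.

Suppose $\delta\ge0$. The subtree of a remaining loose $P$-step would
consist of blocks and $P$-steps, so it would have negative effect. But
this subtree is a suffix of the links. Hence no loose $P$-step remains,
and the result is an $h_k$-ascent.

Suppose $\delta<0$. Consider a set of steps that is closed under
ancestors and meets exactly the first $m$ links. Whenever it omits a
$P$-step of these links, it also omits the $V$-step that closes the same
block. So its effect is at most that of the $m$ links, which is at most
$0$. A topmost loose $V$-step, together with the blocks above it, would
be such a set of effect $1$. Hence no loose $V$-step remains, and the
result is an $h_k$-descent. This gives Property~3.
\end{proof}

\subsection{Counting Special Items}
\begin{lemma}\label{lem:count}
The core has at most $6n^2$ special items.
\end{lemma}
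\begin{proof}
Apply Lemma~\ref{lem:extract} to each thin deep block. By Property~1,
deleting $C$ leaves a token for every other step. By Property~4, just
before the host there is a token in state $q$ and the level is at least
$h_k$. Removing or inserting a guard does not disturb the tokens.

Suppose first that some thin deep block yields a loop of kind $(+,q,k)$.
If a guard of this kind precedes $u$, append the loop to the one that it
carries. Otherwise remove the guard of this kind, if there is one, and
insert a guard just before the host, carrying the old loop and the new
one. In either case delete $C$. The old loop has nonnegative effect and
can only have moved earlier. The gain $\delta$ now precedes all old
positions of steps of $C$, so by Property~2 no remaining step sees a
lower level. The guard starts at level at least $h_k$ and does not lower
it. This is a layout with fewer ordinary steps in its core, a
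contradiction.

Suppose next that two thin deep blocks $\beta$ and $\beta'$ yield loops of
the same kind $(-,q,k)$, with $\beta$ executed first. Move the other
items of the region of $\beta$ to just after $\beta$, keeping their order.
They are $V$-steps and blocks of depth less than $B$, and the level there
is at least $B$, so the run stays valid. The set $C$ of $\beta$ now
precedes $\beta'$, and hence precedes the host of $\beta'$.

If a guard of kind $(-,q,k)$ comes after $\beta$, append the loop of
$\beta$ to the one that it carries. Otherwise remove the guard of this
kind, if there is one, and insert a guard just before the host of
$\beta'$, carrying the old loop and the new one. In either case delete
$C$. The old loop has nonpositive effect and can only have moved later.
By Property~2 no level before the guard is lowered, and the levels after
it are unchanged. In particular the guard ends at level at least $h_k$,
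and it starts no lower. This again contradicts minimality.

So there are at most $n^2$ thin deep blocks, and there are at most $2n^2$
guards. Every leaf of the forest of special items is one of these. Every
other special item has at least two children, and a forest has no more
such nodes than leaves. The total is at most $6n^2$.
\end{proof}

\begin{theorem}\label{thm:normal}
Every run of a program with $n$ states and one semaphore is equivalent to
a concatenation of $N=O(n^4)$ phases, each of height at most
$B=4n(n+1)$.
\end{theorem}
\begin{proof}
Cluster the run by Lemma~\ref{lem:cluster} and cut it after its last deep
block, or at the start if there is none. Lemma~\ref{lem:sort} handles the
suffix. A nonempty prefix ends at level at least $B$, so it has a layout
as above. Each deep block of the core is a phase. So is the loop of each
guard, and so is the tail. By Lemma~\ref{lem:count} the rest of the core
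consists of at most $6n^2+1$ sequences without special items, and
Lemma~\ref{lem:sort} turns each into $O(B)$ phases. Pad with empty phases
of height $0$ to get a number $N$ that depends only on $n$.
\end{proof}

\section{Algorithm for One Semaphore}\label{sec:one}
We describe the runs in normal form by a grammar and a few linear
inequalities. The grammar has exponentially many nonterminals, so a
generic Parikh bound would be doubly exponential. Its special shape gives
a singly exponential bound.

\subsection{The Grammar}
A \emph{plan} specifies, for each $i\in\{1,\ldots,N\}$, a height
$g_i\le B$ and whether phase $i$ is an ascent or a descent. Fix a plan. A
\emph{label} $(q,i,S)$ with $S\subseteq\{1,\ldots,g_i\}$ stands for a token
in state $q$ that is consumed in phase $i$. The set $S$ lists the depths
of the open blocks whose closing steps descend from this token. The label
$(q,\infty,\emptyset)$ stands for a token that is never consumed, and it
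derives the empty word. There is also a start label $\iota$, which
derives the empty word or $\iota\,(q,i,\emptyset)$ for any $q$ and $i$,
including $i=\infty$.

For each $i\le N$ and each transition $t$ with source $q$ and targets
$q_1,\ldots,q_r$, we have the productions
\[
 (q,i,S)\ \longrightarrow\ (q_1,i_1,S_1)\cdots(q_r,i_r,S_r)
\]
that meet the following conditions. Each $i_l$ is at least $i$, and
equals $i$ if $S_l\ne\emptyset$. The sets $S_l$ are disjoint, and their
union $S'$ satisfies one of these rules.
\begin{itemize}
\item[(a)] $t$ is a skip and $S'=S$.
\item[(b)] $t$ is a $P$ and $S'=S\cup\{j\}$, where $1\le j\le g_i$ and $j$
is smaller than every element of $S$.
\item[(c)] $t$ is a $V$, $S\ne\emptyset$, and $S'=S\setminus\{\min S\}$.
\item[(d)] $S=S'=\emptyset$, and $t$ is a $V$ if phase $i$ is an ascent
and a $P$ if it is a descent.
\end{itemize}
The \emph{vector} of a derivation tree with root $\iota$ is $(M,y)$. Here
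$M(q)$ counts the tokens in state $q$ introduced by $\iota$, and $y(i,t)$
counts the productions used for $t$ in phase $i$. Given an initial level
$c$, let $\ell_0=c$, and let $\ell_i$ be $c$ plus the effect of the
transitions that $y$ assigns to the first $i$ phases. Call $(c,y)$
\emph{safe} if $\ell_{i-1}\ge g_i$ for each ascent $i$ and $\ell_i\ge g_i$
for each descent $i$. Safety is a system of $N$ linear inequalities.

\subsection{Correctness}
\begin{lemma}\label{lem:grammar}
We have $((M,c),x)\in\Run(\Pi)$ if and only if, for some plan, some
derivation tree has a vector $(M,y)$ such that $(c,y)$ is safe and
$x(t)=\sum_iy(i,t)$ for all $t$.
\end{lemma}
\begin{proof}
Take a run in the form of Theorem~\ref{thm:normal}. Each block or
sub-block of positive depth has a path in the forest from its opening
step to its closing step. Label a token with its state, the phase in
which it is consumed, and the set of depths of the blocks whose paths
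pass through it. The blocks of positive depth that contain a given step
are nested, so they have distinct depths. Hence the tokens created by one
step get disjoint sets. An opening or closing step belongs to no block
smaller than the one it opens or closes, which gives rules (b) and (c).
Skips follow rule (a), and loose steps follow rule (d). Safety holds by
the definition of a phase.

Conversely, take a derivation tree with a safe vector, and execute it
phase by phase. In phase $i$, repeatedly pick an existing token of phase
$i$ and execute its production. Pick the token whose set contains the
smallest number in any existing set, or any token of phase $i$ if all
sets are empty. The whole phase gets executed, because no parent has a
later phase than its child. All sets are empty at the start and at the
end of a phase.

The sets of the existing tokens remain disjoint, since a number
introduced by rule (b) is smaller than all numbers present. Their total
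size is therefore at most $g_i$. The level equals a base value minus this
total size. The base value changes only under rule (d), and it moves
monotonically from $\ell_{i-1}$ to $\ell_i$. By safety it is at least
$g_i$, so the level stays nonnegative.
\end{proof}

\subsection{Complexity}
Let $\Lambda\le n(N+1)2^B+1$ be the number of labels. Call a derivation
tree, with any root, \emph{simple} if no label repeats along a downward
path.

\begin{lemma}\label{lem:simple}
A simple tree has at most $W=2^{\mathrm{poly}(n)}$ nodes.
\end{lemma}
\begin{proof}
Cut the tree above every node whose set is empty, including the nodes
labeled $\iota$, and consider one component. The nodes whose sets contain
$j$ form disjoint downward paths, which we call \emph{$j$-strands}. Each
has at most $\Lambda$ nodes. A $j$-strand either starts at the top node
of the component, or is introduced by rule (b) at the top node or at a
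node on a $j'$-strand with $j'>j$. Each node introduces at most one
strand.

Let $m_j$ count the top node and the nodes on strands numbered at least
$j$. Then $m_{B+1}=1$ and
$m_j\le m_{j+1}+\Lambda(m_{j+1}+1)\le(2\Lambda+1)m_{j+1}$. So a component
has at most $U=(2\Lambda+1)^B$ nodes, and at most $2U$ components lie
directly below it. Only $n(N+1)+1$ labels have an empty set, so a
downward path meets at most $n(N+1)+2$ components. We may take
$W=(2U+1)^{n(N+1)+2}$.
\end{proof}

\begin{lemma}\label{lem:parikh}
For each plan, the vectors of derivation trees form an effectively
semilinear set of norm $2^{\mathrm{poly}(n)}$.
\end{lemma}
\begin{proof}
We follow Parikh's argument. A \emph{pump} is a partial derivation tree
with one unexpanded leaf, which has the same label as the root. It is
\emph{small} if it has at most $\Lambda(W+1)$ expanded nodes.

In a tree with root $\iota$, mark the root, one node for each other label
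that occurs, and all lowest common ancestors of marked nodes. At most
$2\Lambda$ nodes are marked. The unmarked nodes form at most $4\Lambda$
connected pieces, each with at most one marked node directly below it.
A piece consists of a path leading to that node, possibly empty, and of
complete subtrees hanging from the path.

If a hanging subtree is not simple, it contains a minimal non-simple
subtree. This has at most $2W+1$ nodes and contains a small pump. If all
hanging subtrees are simple and the path has more than $\Lambda$ nodes,
then two of its first $\Lambda+1$ nodes delimit a small pump. Otherwise
the piece has at most $\Lambda(W+1)$ nodes.

Removing small unmarked pumps therefore leads to a tree with
$O(\Lambda^2W)$ nodes and the same set of labels. Conversely, a small pump
whose root label occurs in a tree can be inserted any number of times.
So we take as bases the vectors of the trees of this bounded size, and as
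periods the vectors of the small pumps that can be inserted into them.
\end{proof}

\begin{theorem}\label{thm:main}
For every program $\Pi$ with one semaphore, $\Run(\Pi)$ is effectively
semilinear of norm $2^{\mathrm{poly}(|\Pi|)}$. Race detection, deadlock
detection, and reachability for these programs are in PSPACE.
\end{theorem}
\begin{proof}
For each plan, take the set of Lemma~\ref{lem:parikh} and add a free
coordinate $c$. Impose safety by Lemma~\ref{lem:ilp}, and sum $y$ over the
phases. By Lemma~\ref{lem:grammar}, the union over all plans is
$\Run(\Pi)$.

Each of the three problems asks whether $\Run(\Pi)$ has a point that
satisfies one of several systems of polynomially many linear constraints.
For deadlocks, a system names an occupied state and, for each transition,
a reason why it is disabled. By Lemma~\ref{lem:ilp}, every positive
instance has a witnessing run of at most exponential length. The
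algorithm guesses this run one step at a time, storing only the current
configuration and a step count. This takes nondeterministic polynomial
space, and Savitch's theorem applies.
\end{proof}

Semilinear sets are effectively definable in Presburger arithmetic. So
every first-order property of the reachability relation is decidable. For
example, one can decide whether every reachable configuration can still
terminate, and whether two programs reach the same configurations.

The theorem also covers every Petri net in which each transition consumes
at most one token outside one distinguished place, with arc weights in
unary. Such a transition is simulated by $P$-steps followed by $V$-steps
and forks, using a permanent extra thread if it consumes no other token.
The simulation can be made atomic by postponing its $P$-steps until the
last of them and advancing the rest.

\begin{theorem}\label{thm:np}
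For programs with one semaphore and no forks, the three problems are in
NP.
\end{theorem}
\begin{proof}
Without forks, each block is executed by one thread. Replace the set in
each label by its size, which rule (b) raises by one, up to $g_i$, and
rule (c) lowers by one. Lemma~\ref{lem:grammar} still holds: give priority
to the token with a positive size, of which there is at most one at a
time. The grammar now has polynomial size. The Parikh image of a
context-free grammar is defined by an existential Presburger formula
computable in polynomial time~\cite{VSS}. Guess the plan, and add safety
and the target condition to this formula. Satisfiability of such formulas
is in NP.
\end{proof}

\section{Algorithm for Many Semaphores}\label{sec:many}
The \emph{inputs} of a transition are its source state, and $s$ if its
operation is $P(s)$. Its \emph{outputs} are its target states, and $s$ if
its operation is $V(s)$. The \emph{flow graph} of a program has the states
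and semaphores as nodes, and an arc from each input of a transition to
each of its outputs. The program is \emph{separated} if no strongly
connected component contains two semaphores. An example is a pipeline in
which the threads of each stage wait on the semaphore of that stage, and
signal that semaphore or later ones.

\begin{theorem}\label{thm:many}
Theorem~\ref{thm:main} holds for all separated programs.
\end{theorem}
\begin{proof}
Number the components in topological order. The \emph{layer} of a
transition is the largest component number of one of its inputs. A node
in component $i$ is an output only of transitions of layer at most $i$,
and an input only of transitions of layer at least $i$.

Sort the steps of a run by layer, keeping their order within each layer.
A step of layer $i$ finds at least as much as before in any input from
component $i$, since producers were only advanced past it and consumers
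only postponed. After layer $i$, the nodes of component $i$ only decrease,
down to their final values. So the result is a run.

During layer $i$, each semaphore outside component $i$ only increases or
only decreases. It therefore suffices to check that it ends nonnegative.
Let $\Pi_i$ consist of the transitions of layer $i$, with the operations
on these semaphores replaced by skips. It has at most one semaphore.
Then $\Run(\Pi)$ is obtained from the product of the sets $\Run(\Pi_i)$ by
adding coordinates for the omitted semaphores, imposing polynomially many
linear constraints that match consecutive configurations, and projecting.
Lemma~\ref{lem:ilp} gives the norm, and the PSPACE bound follows as
before.
\end{proof}

\section{Completeness}\label{sec:hard}
The upper bounds are tight, and they fail for two semaphores in one
component.

\begin{theorem}\label{thm:hard}
For programs with one semaphore, race detection, deadlock detection, and
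reachability are PSPACE-complete. Race detection is PSPACE-hard even if
the transitions form no cycle among the states. For programs with one
semaphore and no forks, the three problems are NP-complete.
\end{theorem}

\begin{theorem}\label{thm:two}
For programs with two semaphores, reachability is Ackermann-complete,
race detection is EXPSPACE-complete, and the set of reachable
configurations need not be semilinear. Without forks, race detection is
PSPACE-hard.
\end{theorem}

The proofs have four steps. The first builds a gate that lets the level
pass a given value only if at least one of several threads has made the
right choice. The second uses gates to evaluate a quantified Boolean
formula. Each subformula is handled by a thread that lowers the level and
can restore it only if its subformula is true. The third step transfers
hardness from races to the other two problems. The fourth simulates
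arbitrary counters by a handshake on two semaphores, in the spirit of the
two-semaphore simulation in~\cite{KLN}.

\appendix
\section{Appendix}
In the first two steps we ask whether a designated thread, the
\emph{checker}, can reach its goal state. This is a race detection
question once we add a thread that stays in a state of its own.

\subsection{First Step}
For $a\ge1$, the \emph{instruction} $\ins{a}{b}$ is the code consisting
of $a$ $P$-operations followed by $b$ $V$-operations. Its \emph{threshold}
is $a$. We may treat an instruction, together with the choices and forks
that follow it, as one atomic step, which is enabled at level at least
$a$ and changes the level by $b-a$. Indeed, in any run we can discard the
$P$-steps of an instruction whose last $P$-step is not executed. We can
postpone the other $P$-steps until the last one of their instruction. We
can then execute the $V$-steps, choices, and forks at once, adding any
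that were missing. No other step sees a lower level.

A \emph{gate of size $r$ at level $a$} is a set of $r$ instructions,
called \emph{probes}. A probe is either \emph{open}, meaning
$\ins{a}{a+1}$, or \emph{closed}, meaning $\ins{a+1}{a+2}$.

\begin{lemma}\label{lem:gate}
Suppose that the level is $a$, the $r$ probes of a gate at level $a$ are
ready to be executed, and all other remaining instructions have threshold
at least $a+r$. Then the level can reach $a+r$ if and only if some probe
is open. When it first does, exactly these $r$ probes have been executed.
\end{lemma}
\begin{proof}
Below level $a+r$ only the probes can be executed, and each adds one. The
first must be open. After it, all the others are enabled.
\end{proof}

Let $\varphi$ be a CNF formula over $z_1,\ldots,z_m$ with $g\ge1$ literal
occurrences. Assume that its clauses are nonempty and that none repeats a
variable. Place one gate per clause, consecutively from level $1$ to
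level $1+g$. The gate has a probe for each literal of the clause, which
is open exactly when the literal is true. We call these the \emph{clause
gates}.

Start at level $1$ with one thread per variable. It chooses a truth value
and then executes its probes in the order of the gates. The checker
executes $\ins{1+g}{0}$ and then enters its goal. By
Lemma~\ref{lem:gate}, it can do so if and only if $\varphi$ is
satisfiable. So race detection without forks is NP-hard.

\subsection{Second Step}
Let $\Phi=Q_1z_1\cdots Q_mz_m\,\varphi$ be a quantified Boolean formula.
An assignment to $z_1,\ldots,z_i$ is \emph{good} if it makes
$Q_{i+1}z_{i+1}\cdots Q_mz_m\,\varphi$ true. Put
\[
 r_i=1+4i,\qquad E_{m+1}=1,\qquad E_m=1+g,\qquad
 E_{i-1}=E_i+2r_i\ \ (1\le i\le m),\qquad \tau(i,b)=E_i+b\,r_i .
\]
For $0\le i\le m$ and $b\in\{0,1\}$ we define a thread $T(i,b)$. Its
\emph{window} consists of consecutive gates from level $\tau(i,b)$ to
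level $\tau(i,b)+r_i$. There is first a gate of size one, and then a gate
of size two for each of the $2i$ literals over $z_1,\ldots,z_i$.

The thread $T(i,b)$ executes $\ins{\tau(i,b)}{E_{i+1}}$, chooses an
assignment $\alpha$ to $z_1,\ldots,z_i$, forks the following threads, and
ends. Each probe is a thread of its own.
\begin{enumerate}
\item Its \emph{report}, which lies in its own window. This consists of an
open probe in the first gate and, for each literal, a probe that is open
exactly when $\alpha$ falsifies the literal.
\item If $b=1$, a thread that executes $\ins{E_i}{\tau(i,1)}$.
\item If $i=m$, the probes of the clause gates under $\alpha$.
\item If $i<m$, then for each $b'\in\{0,1\}$ the thread $T(i+1,b')$, and
one probe in each literal gate of its window. This probe is open exactly
when $\alpha_{b'}$ satisfies the literal. Here $\alpha_{b'}$ extends
$\alpha$ by $z_{i+1}=b'$ if $Q_{i+1}=\forall$, and by a freely chosen value
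if $Q_{i+1}=\exists$.
\end{enumerate}
Each probe depends on at most one variable. The thread can therefore
choose the values one at a time and fork the corresponding probes as it
goes. So the program has polynomial size and no cycles. The
\emph{threshold} of a thread is that of its instruction.

\begin{lemma}\label{lem:qbf}
Suppose that $T(i,b)$ starts at level exactly $\tau(i,b)$ and chooses
$\alpha$, while all other existing threads have threshold at least
$\tau(i,b)$. If the level ever returns to at least $\tau(i,b)$, then
$\alpha$ is good. At the first such moment the level is exactly
$\tau(i,b)$, no other old thread has moved, and only the report remains of
the descendants of $T(i,b)$. Conversely, if $\alpha$ is good, then the
remaining choices can be made so that the level returns.
\end{lemma}
\begin{proof}
We use downward induction on $i$. The level drops to $E_{i+1}$. Until it
returns, neither the other old threads nor the report can move.

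If $i=m$, apply Lemma~\ref{lem:gate} to the clause gates in turn. The
level reaches $E_m$ if and only if $\alpha$ satisfies $\varphi$.

If $i<m$, the level is $\tau(i+1,0)$, and the only enabled thread is
$T(i+1,0)$. The hypothesis of the lemma holds for it. By induction, the
level can return to $\tau(i+1,0)$ if and only if this thread chooses a
good assignment $\alpha'$. It then leaves just its report, which completes
the gates of its window. The gate of a literal can be passed if and only
if $\alpha'$ falsifies the literal or $\alpha_0$ satisfies it. So all gates
can be passed if and only if $\alpha'=\alpha_0$.

After that the level is $\tau(i+1,1)$, the probes of this window are gone,
and the only enabled thread is $T(i+1,1)$. The same argument applies to
it. Hence the level can reach $E_i$ if and only if both $\alpha_0$ and
$\alpha_1$ are good. Such extensions can be chosen if and only if $\alpha$
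is good.

In both cases, only the report and the thread of item~2, if any, remain
at level $E_i$. If $b=0$, then $E_i=\tau(i,b)$. If $b=1$, then the thread
of item~2 is the only enabled one, and it raises the level to
$\tau(i,1)$.
\end{proof}

Start at level $E_0=\tau(0,0)$ with the thread $T(0,0)$ and a checker that
executes $\ins{E_0+1}{0}$ before entering its goal. Only $T(0,0)$ can
move. By Lemma~\ref{lem:qbf}, the level can return to $E_0$ if and only if
$\Phi$ is true. The report of $T(0,0)$ is a single open probe, which then
enables the checker. So race detection is PSPACE-hard.

\subsection{Third Step}
Take either of the two programs above, and add a $P$-transition from the
goal state to itself.

For deadlock detection, also add a skip from every other state of the
checker to itself. No deadlock is possible before the checker reaches its
goal. Once it does, every continuation is finite and can be extended to a
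deadlock.

For reachability, instead allow a thread to end in any state other than
the goal. The checker can reach its goal if and only if we can reach the
configuration with level $0$ and a single token, in the goal state.

Neither change adds a fork. Together with Theorems~\ref{thm:main}
and~\ref{thm:np}, this proves Theorem~\ref{thm:hard}.

\subsection{Fourth Step}
A vector addition system with states (VASS), which is equivalent to a
Petri net, is a finite automaton whose transitions increment or decrement
nonnegative counters. We simulate one with semaphores $a$ and $b$. A
\emph{controller} thread follows the automaton. The value of counter
$j\ge1$ is the number of idle \emph{workers} of type $j$. To increment it,
the controller forks such a worker. The code of a worker of type $j$, and
the code by which the controller decrements counter $i$, are
\[
 P(a)^3\,\bigl(V(b)\,P(a)\bigr)^j\,V(b)\,V(b)
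 \qquad\text{and}\qquad
 V(a)^3\,\bigl(P(b)\,V(a)\bigr)^i\,P(b)\,P(b).
\]
Call a configuration \emph{clean} if the controller is in a state of the
automaton, all workers are idle, and $a=b=0$. Suppose that the controller
starts to decrement counter $i$ from a clean configuration.

The controller can pass its first $P(b)$ only if a single worker, say of
type $j$, takes all three units of $a$. The two threads then exchange
single units. If another worker takes one of these units, then nobody can
signal again and the controller is stuck.

If $j>i$, the worker sends one unit of $b$ and waits, while the controller
needs two. If $j<i$, the worker sends $j+2$ units of $b$ in all, while the
controller needs $i+2$. After the worker's last $P(a)$, the controller can
release at most two more units of $a$, too few to start another worker. So
the controller finishes only if $j=i$. In that case it can finish, and the
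configuration is then clean with one worker of type $i$ fewer.

The reachable clean configurations are therefore exactly the reachable
configurations of the VASS. The bounds for reachability follow
from~\cite{CO,Ler,LS}, those for race detection from~\cite{Lip,Rac}, and
non-semilinearity from~\cite{HP}.

Finally, without forks, represent a Boolean variable by one worker with
two types, one for each value. On finishing its code, the worker becomes
idle in the other type. The controller can then test and flip
polynomially many Boolean variables, so it can simulate a linear-space
Turing machine. This completes the proof of Theorem~\ref{thm:two}.

\end{document}
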